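\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\partial_x}
\newcommand{\Dx}{\partial_x^2}
\newcommand{\eb}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds via an exact gauge transform]{Inertial manifolds for 1D reaction-diffusion-advection systems: a short proof via an exact gauge transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kostianko and Zelik that a system of 1D reaction-diffusion-advection equations with Dirichlet boundary conditions has a $C^{1+\eb}$-smooth inertial manifold. The advection term is removed exactly by a matrix gauge transform. This transform appears to lose a derivative, but the two terms responsible for the loss cancel. What remains is a heat equation with a nonlinearity of order zero, to which the classical spectral gap theorem applies.
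\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
An inertial manifold (IM) of a dissipative PDE is a finite-dimensional invariant manifold such that every trajectory is exponentially tracked by a trajectory lying on it. When it exists, the long-time dynamics is governed by a system of ODEs which is as smooth as the manifold. The classical construction requires a gap in the spectrum of the linear part which dominates the nonlinearity, see \cite{FST,Mik,Rom1,Zel}. For a second order equation on an interval, such gaps are always available if the nonlinearity contains no derivatives. First order terms are the borderline case.

In this paper, we consider the reaction-diffusion-advection system
\begin{equation}\label{main}
\Dt u+f(u)\Nx u-\Dx u+g(u)=0,\ \ x\in(0,L),\ \ u\big|_{x=0}=u\big|_{x=L}=0,
\end{equation}
where $u=(u_1,\dots,u_m)$ and the functions $f:\R^m\to\R^{m\times m}$ and $g:\R^m\to\R^m$ are smooth and compactly supported. The eigenvalues of the linear part are $\lambda_n=(\pi n/L)^2$. The gap $\lambda_{n+1}-\lambda_n$ and the size of the advection term on the $n$th mode are both of order $n$, so the classical theory covers only small $f$.

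Changes of variables have been used several times to get around this obstacle. Romanov \cite{Rom2} and Kukavica \cite{Kuk1} removed the first order term from the linear equation for the difference of two solutions and obtained Lipschitz parametrizations of attractors. Vukadinovic \cite{Vuk} constructed IMs for Burgers type equations by means of the Cole--Hopf transform. For general systems \eqref{main}, the existence of an IM was proved by Kostianko and Zelik \cite{KZ1}. Their method was later applied to periodic problems \cite{KZ2}, where systems may have no IM, and to smooth extensions of the IM for the Burgers equation \cite{NLSY}. Recently, Kukavica \cite{Kuk2} built Lipschitz IMs for scalar periodic equations using the zero number, a tool which is not available for systems.

The starting point of \cite{KZ1} is the substitution $u=av$ with
\begin{equation}\label{gauge}
\Nx a=\tfrac12f(u)a,\ \ a\big|_{x=0}=\Id,
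\end{equation}
which removes the advection term. It is set aside there because the new equation contains $\Dt a$ and $\Dx a$, and each of them involves $\Nx u$. Instead, $f(u)$ is replaced in \eqref{gauge} by $f(P_Ku)$, where $P_K$ is a spectral projector of large rank. One then has to invert a nonlocal map, to obtain estimates which are uniform in $K$, to show that the remaining advection term is small, and to repeat the Perron construction for two nonlinearities of different orders.

Our observation is that \eqref{gauge} works without any smoothing. The derivatives of $b=a^{-1}$ occur only in the combination $\Dt b-\Dx b$, in which \emph{the terms of first order cancel}. The reason is simple. By \eqref{main}, the expression $(\Dt-\Dx)f(u)$ contains no second derivatives of $u$, and $b$ is obtained from $f(u)$ by one integration in $x$. Hence the transformed nonlinearity maps $H^2\cap H^1_0$ into itself. No large parameter is needed, and the change of variables is inverted globally by solving an ODE. The same mechanism is behind the Cole--Hopf transform and the gauge transform for the derivative Schr\"odinger equation \cite{HO}. What we add is that it persists for an arbitrary matrix $f(u)$, with no gradient structure or commutation relations. This gives a new proof of the main result of \cite{KZ1}.

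\begin{theorem}\label{Th.main}
For any smooth compactly supported $f$ and $g$, problem \eqref{main} has an IM in the phase space $H^1_0(0,L)$ which is of class $C^{1+\eb}$ for some $\eb>0$.
\end{theorem}

The notion of an IM is the one used in \cite{KZ1} and is recalled in Section \ref{s3}. Apart from basic facts on ODEs and semilinear parabolic equations, the only result we quote is the classical spectral gap theorem for nonlinearities of order zero.

The change of variables is introduced in Section \ref{s1}. Section \ref{s2} contains the cancellation, which is the core of the proof. Theorem \ref{Th.main} is deduced from it in Section \ref{s3}.

\section{The Gauge Diffeomorphism}\label{s1}
We write $H^s$ for the Sobolev spaces of vector or matrix valued functions on $(0,L)$ and $\|\cdot\|$ for the $L^2$-norm. Let $A=-\Dx$ with Dirichlet boundary conditions and
$$
\Phi:=H^1_0,\ \ \|u\|_\Phi:=\|\Nx u\|,\qquad \DD:=H^2\cap H^1_0,\ \ \|u\|_\DD:=\|Au\|.
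$$
We call a map between Banach spaces \emph{boundedly smooth} if it is $C^\infty$ and the map and each of its derivatives are bounded on bounded sets. This class contains bounded linear and bilinear maps and is closed under sums and compositions. It also contains the superposition operators $z\mapsto\Gamma(\cdot,z(\cdot))$ with smooth $\Gamma$ in each of the algebras $C[0,L]$, $H^1$ and $H^2$. We start with a standard fact about ODEs.

\begin{lemma}\label{Lem.ode}
Let $\Gamma:[0,L]\times\R^{m\times m}\times\R^m\to\R^{m\times m}$ be smooth and satisfy $|\Gamma(x,y,z)|\le C|y|$. Then, for every $z\in C[0,L]$, the problem
\begin{equation}\label{ode}
y(x)=\Id+\int_0^x\Gamma(\xi,y(\xi),z(\xi))\,d\xi
\end{equation}
has a unique solution on $[0,L]$, and the map $z\mapsto y$ is boundedly smooth from $H^s$ to $H^{s+1}$ for $s=1,2$.
\end{lemma}
\begin{proof}
The vector field is locally Lipschitz in $y$ and grows at most linearly, so the solution is unique and global. The linearization of \eqref{ode} in $y$ is the identity minus a Volterra operator and is therefore invertible in $C[0,L]$. By the implicit function theorem, $z\mapsto y$ is $C^\infty$ in $C[0,L]$. Since bounded sets of $H^1$ are precompact in $C[0,L]$, this map is boundedly smooth from $H^1$ to $C[0,L]$. Inserting this into the right-hand side of \eqref{ode} three times, we see successively that it is boundedly smooth from $H^1$ to $H^1$, from $H^1$ to $H^2$, and from $H^2$ to $H^3$.
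\end{proof}

For $u\in\Phi$, we define the matrices $a=a(u)$ and $b=b(u)$ by
\begin{equation}\label{ab}
\Nx a=\tfrac12f(u)a,\ \ \ \Nx b=-\tfrac12bf(u),\ \ \ a\big|_{x=0}=b\big|_{x=0}=\Id.
\end{equation}
Lemma \ref{Lem.ode} applies to both equations, and $b=a^{-1}$ since $\Nx(ba)=0$. To allow $g(0)\ne0$, we also fix the polynomial $\psi(x):=\frac{x^2(L-x)^2}{2L^2}g(0)$, which satisfies
\begin{equation}\label{psi}
\psi=\psi'=0,\ \ \psi''=g(0)\ \ \text{ at } x=0 \text{ and } x=L.
\end{equation}
The new dependent variable is
\begin{equation}\label{V}
v=V(u):=b(u)(u-\psi).
\end{equation}

\begin{lemma}\label{Lem.dif}
The map $V$ is a bijection of $\Phi$ and of $\DD$. Both $V$ and $U:=V^{-1}$ are boundedly smooth in each of these spaces.
\end{lemma}
\begin{proof}
For $v\in\Phi$, let $y=y(v)$ solve
\begin{equation}\label{inv}
\Nx y=\tfrac12f(\psi+yv)y,\ \ y\big|_{x=0}=\Id,
\end{equation}
and set $U(v):=\psi+y(v)v$. Since $f$ is bounded, Lemma \ref{Lem.ode} applies to \eqref{inv}. The maps $U$ and $V$ preserve the Dirichlet conditions, so they are boundedly smooth in $\Phi$ and in $\DD$. If $u=U(v)$, then \eqref{inv} says that $y=a(u)$, whence $V(u)=v$. Conversely, if $v=V(u)$, then $u=\psi+a(u)v$. Thus $a(u)$ solves \eqref{inv}, and $U(v)=u$.
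\end{proof}

\section{The Equation in the New Variable}\label{s2}
We first record the standard dissipativity of problem \eqref{main}.

\begin{proposition}\label{Prop.dis}
For every $u_0\in\Phi$, problem \eqref{main} has a unique solution $u(t)=S(t)u_0$ with
\begin{equation}\label{reg}
u\in C([0,\infty),\Phi)\cap C^1((0,\infty),\Phi)\cap C((0,\infty),\DD).
\end{equation}
Some ball $\{\|u\|_\DD\le R\}$ absorbs all bounded sets of $\Phi$, and the set
$$
\mathcal B:=\bigcup_{t\ge0}S(t)\{u_0\in\DD:\ \|u_0\|_\DD\le R+1\}
$$
is bounded in $\DD$.
\end{proposition}
\begin{proof}
The map $G(u):=-f(u)\Nx u-g(u)$ from $\Phi$ to $L^2$ satisfies
$$
\|G(u)\|\le C(1+\|u\|_\Phi),\ \ \|G(u+w)-G(u)\|\le C(1+\|u\|_\Phi)\|w\|_\Phi.
$$
Thus, it grows at most linearly and is Lipschitz on bounded sets. For any such $G$, the equation $\Dt u+Au=G(u)$ has a unique global solution of class \eqref{reg}, see \cite[Theorem 3.3.3, Corollary 3.3.5 and Theorem 3.5.2]{Hen}.

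Multiplying \eqref{main} by $u$ and by $\Dt u$ and using that $f$ and $g$ have compact supports, we get
$$
\frac d{dt}\|u\|^2+\|u\|_\Phi^2\le C,\qquad \frac d{dt}\|u\|_\Phi^2+\|\Dt u\|^2\le C(1+\|u\|_\Phi^2).
$$
We add a large multiple of the first inequality to the second one. The Poincar\'e and Gronwall inequalities then give, for some $\alpha>0$,
\begin{equation}\label{dis}
\|u(t)\|_\Phi^2+\int_t^{t+1}\|\Dt u(s)\|^2\,ds\le Ce^{-\alpha t}\|u_0\|^2_\Phi+C.
\end{equation}
Next, $w(t):=u(t+\tau)-u(t)$ satisfies $\frac d{dt}\|w\|^2\le C(1+\|u\|^2_\Phi)\|w\|^2$. Integrating, dividing by $\tau^2$ and letting $\tau\to0$, we find
\begin{equation}\label{ut}
\|\Dt u(t)\|^2\le\|\Dt u(s)\|^2\exp\Big(C\int_s^t(1+\|u(\sigma)\|^2_\Phi)\,d\sigma\Big),\ \ 0<s\le t.
\end{equation}
Average \eqref{ut} over $s\in(t-1,t)$ and use \eqref{dis} together with $\|u\|_\DD\le\|\Dt u\|+\|G(u)\|$. This gives the absorbing ball. If $u_0\in\DD$, then $\tau^{-1}w(0)\to G(u_0)-Au_0$ in $L^2$ by the Duhamel formula, so \eqref{ut} holds for $s=0$ as well. This bounds the trajectories forming $\mathcal B$ in $\DD$ up to the absorption time.
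\end{proof}

We now write down the transformed nonlinearity. Below, $f'(u)[p]$ and $f''(u)[p,p]$ are the matrices obtained by differentiating $f$ in the direction $p\in\R^m$. Let
$$
q(u,p):=f''(u)[p,p]+f'(u)[f(u)p+g(u)]-f(u)f'(u)[p].
$$
For $v\in\DD$ and $u=U(v)$, we set
\begin{gather}
k(u):=\tfrac12f'(0)[\Nx u(0)]-\tfrac14f(0)^2+\tfrac12\int_0^xb(u)\,q(u,\Nx u)\,a(u)\,d\xi,\label{k}\\
N(v):=k(u)v+b(u)\big(\psi''-f(u)\psi'-g(u)\big).\label{N}
\end{gather}
The next lemma is the key step of the proof.

\begin{lemma}\label{Lem.key}
The map $N$ is boundedly smooth from $\DD$ to $\DD$. If $u$ is a solution of \eqref{main} of class \eqref{reg}, then $v=V(u)$ belongs to the same class and
\begin{equation}\label{new}
\Dt v+Av=N(v),\ \ t>0.
\end{equation}
\end{lemma}
\begin{proof}
The integrand in \eqref{k} is a boundedly smooth map from $\DD$ to $H^1$, and $u\mapsto\Nx u(0)$ is a bounded linear map on $\DD$. Hence $k$, and therefore $N$, is boundedly smooth from $\DD$ to $H^2$. At $x=0$ and $x=L$ we have $u=v=0$, so $N(v)$ vanishes there by \eqref{psi}. This proves the first assertion.

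Let now $u$ be a solution, $F:=f(u)$ and $\HH:=\Dt-\Dx$. By Lemma \ref{Lem.dif}, $v$ is of class \eqref{reg}. By Lemma \ref{Lem.ode}, $b\in C^1((0,\infty),H^2)\cap C((0,\infty),H^3)$. In particular, $\HH b\in H^1$, and the identities below hold in $L^2$ for every $t>0$. We use the product rule
$$
\HH(yz)=(\HH y)z+y\,\HH z-2\Nx y\,\Nx z.
$$
Applying $\HH$ to the equation $\Nx b=-\frac12bF$, we obtain
$$
\Nx(\HH b)=-\tfrac12(\HH b)F-\tfrac12b\,(\HH F+F\Nx F).
$$
By the chain rule and equation \eqref{main},
$$
\HH F+F\Nx F=f'(u)[\HH u]-f''(u)[\Nx u,\Nx u]+f(u)f'(u)[\Nx u]=-q(u,\Nx u).
$$
This is the cancellation: no second derivative of $u$ is left. Since $\Nx a=\frac12Fa$, it follows that
$$
\Nx\big((\HH b)a\big)=\tfrac12b\,q(u,\Nx u)\,a.
$$
At $x=0$ we have $a=b=\Id$, $\Dt b=0$ and $u=0$, so at this point
$$
(\HH b)a=-\Dx b=\tfrac12\Nx(bF)=\tfrac12f'(0)[\Nx u(0)]-\tfrac14f(0)^2.
$$
Comparing with \eqref{k}, we conclude that $\HH b=k(u)b$. Finally, the product rule applied to $v=b(u-\psi)$ gives
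$$
\HH v=k(u)v+b\big(-F\Nx u-g(u)+\psi''\big)+bF(\Nx u-\psi')=N(v),
$$
and the lemma is proved.
\end{proof}

\begin{remark}
For the Burgers equation ($m=1$, $f(u)=u$, $g=0$), the same computation gives $q=0$, $b=\exp(-\frac12\int_0^xu\,d\xi)$ and $\Dt b-\Dx b=\frac12\Nx u(0)\,b$. This is the Cole--Hopf transform. The trace $\Nx u(0)$ is not defined on $\Phi$, which is one reason to work in $\DD$.
\end{remark}

\section{Constructing the Inertial Manifold}\label{s3}
Let $P_n$ be the spectral projector of $A$ associated with $\lambda_1,\dots,\lambda_n$ and let $Q_n:=\Id-P_n$. The rank of $P_n$ is $mn$. We recall the two definitions which give Theorem \ref{Th.main} its meaning, see \cite[Definitions 4.1 and 5.1]{KZ1}.

\begin{definition}\label{Def.IM}
Let $\tilde S(t)$ be a semigroup in $H=\Phi$ or $H=\DD$. A set $\mathcal M\subset H$ is an IM of $\tilde S(t)$ in $H$ if the following hold.
\par
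1. $\tilde S(t)\mathcal M=\mathcal M$ for all $t\ge0$.
\par
2. $\mathcal M$ is the graph of a Lipschitz map $M:P_nH\to Q_nH$ for some $n$.
\par
3. There are $C,\theta>0$ such that every $v_0\in H$ admits $w_0\in\mathcal M$ with
\begin{equation}\label{track}
\|\tilde S(t)v_0-\tilde S(t)w_0\|_H\le Ce^{-\theta t}\|v_0-w_0\|_H,\ \ t\ge0.
\end{equation}
The manifold is of class $C^{1+\eb}$ if the map $M$ is.
\end{definition}

\begin{definition}\label{Def.IM2}
Problem \eqref{main} has an IM of class $C^{1+\eb}$ in $\Phi$ if, on some bounded positively invariant absorbing set, $S(t)$ is conjugated by a bi-Lipschitz $C^{1+\eb}$ map to a dissipative semigroup in $\Phi$ which has an IM of class $C^{1+\eb}$ in $\Phi$.
\end{definition}

We use the following classical result, see \cite[Theorem 2.1]{Zel} and the original papers \cite{FST,Mik,Rom1}. For the smoothness, see \cite[Section 2]{Zel} and \cite{CLS}. It holds for any positive self-adjoint operator with compact inverse in a Hilbert space. We state it for the operator $A$ in the Hilbert space $\DD$, where $A$ has these properties, with the same eigenvalues and eigenvectors as in $L^2$.

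\begin{theorem}\label{Th.class}
Let $\mathcal F:\DD\to\DD$ be smooth and bounded together with all its derivatives, and let $\ell$ be its Lipschitz constant. Denote by $\tilde S(t)v_0:=v(t)$ the semigroup in $\DD$ defined by the unique continuous solutions of
\begin{equation}\label{mild}
v(t)=e^{-At}v_0+\int_0^te^{-A(t-s)}\mathcal F(v(s))\,ds.
\end{equation}
If $\lambda_{n+1}-\lambda_n>2\ell$, then $\tilde S(t)$ has an IM in $\DD$ over $P_n\DD$. This manifold is of class $C^{1+\eb}$ for some $\eb>0$ and contains all bounded complete trajectories.
\end{theorem}

The passage from $\DD$ to $\Phi$ is a consequence of parabolic smoothing.

\begin{lemma}\label{Lem.ext}
The semigroup $\tilde S(t)$ of Theorem \ref{Th.class} extends by continuity to a dissipative semigroup in $\Phi$, and its IM in $\DD$ is also an IM of class $C^{1+\eb}$ in $\Phi$.
\end{lemma}
\begin{proof}
Let $v_0,w_0\in\DD$, $\delta:=\|v_0-w_0\|_\Phi$ and $z(t):=\tilde S(t)v_0-\tilde S(t)w_0$. Since $\|e^{-At}\|_{\mathcal L(\Phi,\DD)}\le t^{-1/2}$, formula \eqref{mild} gives
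$$
\|z(t)\|_\DD\le t^{-1/2}\delta+\ell\int_0^t\|z(s)\|_\DD\,ds.
$$
By the Gronwall inequality, the integral is at most $2\sqrt t\,e^{\ell t}\delta$. Using \eqref{mild} once more, we get
\begin{equation}\label{smooth}
\|z(t)\|_\Phi+\sqrt t\,\|z(t)\|_\DD\le C\|v_0-w_0\|_\Phi,\ \ 0<t\le1.
\end{equation}
As $\DD$ is dense in $\Phi$, the semigroup extends to $\Phi$, maps $\Phi$ into $\DD$ for $t>0$, and still satisfies \eqref{mild} and \eqref{smooth}. Since $\mathcal F$ is bounded, $\|\tilde S(t)v_0\|_\Phi\le e^{-\lambda_1t}\|v_0\|_\Phi+C$, so the extension is dissipative.

The space $P_n\DD=P_n\Phi$ is finite-dimensional and $Q_n\DD\subset Q_n\Phi$ continuously. Hence $M$ is Lipschitz and $C^{1+\eb}$ from $P_n\Phi$ to $Q_n\Phi$, and only the tracking property has to be checked. Given $v_0\in\Phi$, choose $w_1\in\mathcal M$ which tracks $\tilde S(1)v_0$ in $\DD$. By strict invariance, $w_1=\tilde S(1)w_0$ for some $w_0\in\mathcal M$. For this pair and $t\ge1$,
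$$
\|z(t)\|_\Phi\le C\|z(t)\|_\DD\le Ce^{-\theta t}\|z(1)\|_\DD\le Ce^{-\theta t}\|v_0-w_0\|_\Phi
$$
by \eqref{track} in $\DD$ and \eqref{smooth}. For $t\le1$, the required bound is contained in \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
The set $\mathcal B$ of Proposition \ref{Prop.dis} is positively invariant, absorbing and bounded in $\DD$. By Lemma \ref{Lem.dif}, $V(\mathcal B)$ lies in some ball $\{\|v\|_\DD\le r\}$. Take $\chi\in C_0^\infty(\R)$ equal to one on $[0,r^2]$ and set
$$
\mathcal F(v):=\chi(\|v\|_\DD^2)N(v).
$$
By Lemma \ref{Lem.key}, $\mathcal F:\DD\to\DD$ is smooth and bounded together with all its derivatives. Since $\lambda_{n+1}-\lambda_n=\pi^2(2n+1)/L^2$, the gap condition of Theorem \ref{Th.class} holds for large $n$. By Lemma \ref{Lem.ext}, we obtain a dissipative semigroup $\tilde S(t)$ in $\Phi$ with an IM $\mathcal M$ of class $C^{1+\eb}$ in $\Phi$.

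Let $u_0\in\mathcal B$. Then $v(t):=V(S(t)u_0)$ stays in $V(\mathcal B)$, where $\mathcal F=N$. By Lemma \ref{Lem.key}, it solves $\Dt v+Av=\mathcal F(v)$ for $t>0$. It is continuous in $\Phi$ at $t=0$, so it satisfies \eqref{mild} with $v_0=V(u_0)\in\DD$, and this formula shows that it is continuous in $\DD$. By uniqueness,
\begin{equation}\label{conj}
V\circ S(t)=\tilde S(t)\circ V\ \text{ on }\mathcal B.
\end{equation}
Finally, by Lemma \ref{Lem.dif}, $V$ is a $C^\infty$-diffeomorphism of $\Phi$ which is bi-Lipschitz on bounded sets. All the requirements of Definition \ref{Def.IM2} are met, and the theorem is proved.
\end{proof}

\begin{remark}\label{Rem.orig}
The cut-off in \cite{KZ1} is made in the norm of $\Phi$, and ours in the norm of $\DD$. This does not weaken the conclusions about the dynamics of the original problem. Indeed, $\mathcal N:=U(\mathcal M)$ is an $mn$-dimensional $C^{1+\eb}$-submanifold of $\Phi$ with the following properties.
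\par
1. It contains the global attractor. The attractor consists of bounded complete trajectories. These lie in $\{\|u\|_\DD\le R\}$ and are mapped into $\mathcal M$ by \eqref{conj} and Theorem \ref{Th.class}.
\par
2. The set $\mathcal N\cap\mathcal B$ is positively invariant under $S(t)$ by \eqref{conj}. It is a neighbourhood of the attractor in $\mathcal N$, because $\mathcal B$ contains the ball $\{\|u\|_\DD\le R+1\}$ and the topologies of $\Phi$ and $\DD$ coincide on $\mathcal N$.
\par
3. Every solution $u(t)$ of \eqref{main} with $u_0\in\Phi$ eventually stays in $\{\|u\|_\DD\le R\}$. By \eqref{conj} and \eqref{track}, there is a trajectory $w(t)$ on $\mathcal M$ such that $u(t)-U(w(t))$ decays exponentially in $\DD$, and hence in $\Phi$. For large $t$, the function $U(w(t))$ lies in $\mathcal N\cap\mathcal B$ and is itself a solution of \eqref{main}.
\end{remark}

\end{document}
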